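\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Mm}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hamiltonian fibrations over $S^2$\\ and the canonical bundle of the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of McDuff's theorem that the rational cohomology of a
Hamiltonian fibration over $S^2$ splits additively, for an arbitrary closed
symplectic fiber. The proof uses no virtual cycle, gluing theorem, Donaldson
hypersurface or quantum product. We replace the fiber by the total space of its
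canonical bundle, where $c_1=0$ and a generic almost complex structure suffices
to deal with multiple covers. Compactness is restored by prescribing finitely
many integrals over the curves. The theorem then follows by counting the
boundary points of a compact $1$-manifold.
\end{abstract}

\noindent
Key words: Hamiltonian fibration, cohomological splitting, $J$-holomorphic
sphere, canonical bundle

\section{Main results}

\subsection{The homology of $P$}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$, and let
$$
p:P\to S^2
$$
be a {\it Hamiltonian} fibration with fiber $M$, that is, a smooth bundle with
structural group ${\rm Ham}(M,\omega)$. Then $P$ carries a closed $2$-form
$\tau$ that restricts to the symplectic form on each fiber [MS2, Chapter~6].
This is the only consequence of the Hamiltonian condition that we need. Our
purpose is to give a short proof of the main theorem of [Mc].

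\begin{theorem}\label{main}
The map $\iota:H_*(M;\Q)\to H_*(P;\Q)$ induced by the inclusion of a fiber is
injective. Hence $H^*(P;\Q)\cong H^*(M;\Q)\otimes H^*(S^2;\Q)$ as graded vector
spaces.
\end{theorem}

The second assertion follows from the first by the Leray--Hirsch theorem.

The K\"ahler case goes back to Blanchard [B] and Deligne [D], and the case of a
circle action to Kirwan [K]. Lalonde, McDuff and Polterovich [LMP] used Seidel's
representation [Sd] to treat fibers, such as monotone ones, for which a generic
almost complex structure gives enough transversality. McDuff [Mc] obtained the
general case by adapting the virtual moduli cycle of Liu and Tian to fibered
spaces and proving a composition rule for Seidel's maps. Abouzaid, McLean and
Smith [AMS] reduced the geometry to a single moduli space, built a global
Kuranishi chart for it, and proved the theorem over the integers. Bai and Xu
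[BX] gave a second integral proof, using such charts and a new transversality
condition on orbifolds. See [BPX] for other bases.

Each of these proofs for general $M$ rests on a virtual fundamental class, whose
construction involves gluing. It is needed because of multiply covered spheres
of negative Chern number. Cieliebak and Mohnke [CM] have another way to handle
such spheres, based on Donaldson's hypersurfaces and on coherent
domain-dependent perturbations. The proof below needs neither construction. Its
analytic input is Gromov compactness and transversality for {\it simple} curves,
in the textbook form recalled in \S\ref{ssec:stable}.

\subsection{The canonical bundle}

Suppose that a cycle $b$ in $M$ bounds a chain in $P$, and let $a$ be a cycle in
$M$ of complementary dimension. We place $P$ inside a degeneration $X$ of
$\CP^1\times M$, and consider the spheres in the class of $\CP^1\times pt$ that
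meet both $a$ and the chain. If these formed a compact $1$-manifold, its
boundary would be $a\cap b$, and we could conclude that $a\cdot b=0$. We reach
such a manifold by making three changes to the problem.

First, we replace $M$ by the total space of its canonical bundle $L$. This has
$c_1=0$, so spheres of negative Chern number disappear.

Second, we must keep the curves from escaping along the fibers of $L$. A curve
in $L$ is a pair $(u,s)$, where $s$ is a holomorphic section of $u^*L$. We show
that finitely many integrals
$$
\int \sigma_j(s^{m_j})\,u^*\Omega,\qquad j=1,\dots,q,
$$
control the size of $s$. Here $\sigma_j$ is a smooth section of $L^{-m_j}$ and
$\Omega$ is a symplectic form on $X$. Prescribing these integrals confines the
curves to the unit disc bundle, even after the almost complex structure is made
generic. Since the integrals depend only on the cycle carried by a curve, they
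fit into the usual dimension count for multiple covers.

Third, these $q$ complex equations cost $2q$ dimensions. We recover them by
twisting $L$ with $\Oo(1)\to\CP^q$. The equations then take values in
$\bigoplus_j\Oo(m_j)$, and the boundary count becomes
$\pm\, m_1\cdots m_q\,(a\cdot b)$.

\medskip\noindent
{\bf Final remarks.}\ The degeneration $X$ is a version of the one in
[Mc, \S2.3.2]. The idea of using one class of spheres in it, in place of the
Seidel representation, is taken from [AMS, \S3]. The dimension count is that of
the semipositive theory [RT], [MS1]. Curves in the total space of a line bundle,
counted equivariantly for the circle that rotates the fibers, are familiar from
local and twisted Gromov--Witten theory [CKYZ], [CG], and our $\CP^q$ is the
usual approximation to $BS^1$. Sections of an auxiliary line bundle also appear
in [AMS], where they rigidify the domain. What seems to be new is the use of the
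canonical bundle to remove the transversality problem, together with the
integral constraints that restore compactness. Because we divide by
$m_1\cdots m_q$, we do not recover the integral theorem of [AMS].

\section{Proof of Theorem~\ref{main}}

In \S\ref{ssec:spaces} and \S\ref{ssec:count} we set up a counting problem and
deduce the theorem from two propositions about it. These are proved in
\S\ref{ssec:proofs}, using the standard facts listed in \S\ref{ssec:stable}. The
proof of one lemma is postponed to \S\ref{sec:test}. All stable maps have genus
$0$. We may assume that $M$ is connected, and we identify it with the fiber of
$P$ over $[1:0]\in\CP^1=S^2$.

\subsection{The spaces $X$ and $W$}\label{ssec:spaces}

Let $\Delta=\{t\in\C:|t|<3\}$ and $U=\{|t-1|<1/2\}$. Let $S$ be the blow-up of
$\Delta\times\CP^1$ at the point $(t,z)=(0,0)$, with exceptional curve $E$ and
K\"ahler form $\omega_S$. The fibers of $t:S\to\Delta$ are spheres with $c_1=2$,
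except for one, which is a union of two spheres with $c_1=1$.

Choose a smooth function $\chi:\Delta\to[0,1]$ that vanishes on $U$ and equals
$1$ where ${\rm Re}\,t\le 1/4$, and put
$$
f(t,z)=\left[\,t+\frac{3|z|^2}{1+|z|^2}\;:\;\frac{\chi(t)\,z}{1+|z|^2}\,\right].
$$
Both entries are smooth on $\Delta\times\CP^1$, and their only common zero is
$(0,0)$. Near this point $f=[\,t+(t+3)\bar z z:z\,]$. This is the image of
$[t:z]$ under a unipotent matrix that depends smoothly on $(t,z)$ and is the
identity at $(0,0)$. Hence $f$ defines a smooth map $S\to\CP^1$ that restricts
to a diffeomorphism on $E$. It takes the constant value $[1:0]$ on
$U\times\CP^1$, on $\{z=\infty\}$, and on the proper transform of $\{z=0\}$.

Set $X=f^*P$. Then $X|_E=P$. Over the three sets just listed $X$ is a product
with $M$, and there we write its points as $(t,z,x)$.

Choose a $\tau$-compatible complex structure on the vertical tangent bundle of
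$P$. Let $L$ be the dual of its top exterior power, and give $L$ a Hermitian
metric and a unitary connection. Pull back $\tau$ and all these data to $X$.
Extend the vertical complex structure to an almost complex structure $J_X$ on
$X$ by lifting the complex structure of $S$ to the $\tau$-orthogonal complement
of the fibers. Then $X\to S$ is holomorphic. We fix $\kappa$ so large that
$$
\Omega=\tau+\kappa\,\omega_S
$$
tames $J_X$ where $|t|\le2$. (Here and below, pullbacks by projections are
omitted from the notation.)

For $q\ge0$, let $W_q$ be the total space of the Hermitian line bundle
$$
{\rm Hom}(\Oo(-1),L)\to X\times\CP^q ,
$$
and let $\pi:W_q\to X$ be the projection. Thus $W_0=L$. A point $w$ over
$y\in\CP^q$ is a linear map from the line $y$ to a fiber of $L$. We extend it by
zero on $y^\perp$, so that $w(v)\in L$ is defined for all $v\in\C^{q+1}$. The
connection splits $TW_q$ into horizontal and vertical parts, and so defines an
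almost complex structure $J_0$ on $W_q$ from those on $X\times\CP^q$ and on the
fibers. Put
$$
K_q=\{|t|\le2,\ |w|\le1\}\subset W_q .
$$
If $\theta$ is the angular form of the connection and $\delta>0$ is small, then
$J_0$ is tamed near the compact set $K_q$ by the closed form
$$
\omega_W=\Omega+\omega_{FS}+\delta\,d(|w|^2\theta).
$$
Indeed, $d|w|^2\wedge\theta$ is positive on the fibers and has the horizontal
space as kernel, while $d\theta$ is pulled back from $X\times\CP^q$.

Let $F$ be the homology class of a sphere $\{1\}\times\CP^1\times\{pt\}$ in
$W_q$. Since $c_1(L)$ cancels the vertical Chern class of $X$, we have
$$
c_1(W_q)=c_1(S)+(q+2)h,
$$
where $h$ is the hyperplane class of $\CP^q$. The projections to $S$ and $\CP^q$
are holomorphic, and every holomorphic sphere in $S$ lies in a fiber of $t$.
Therefore
\begin{equation}\label{eq:chern}
c_1(F)=2,\quad\mbox{and}\quad c_1\ge0\ \mbox{ on every $J_0$-holomorphic sphere.}
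\end{equation}

Both $t$ and $y$ are constant on a $J_0$-holomorphic stable map of class $F$.
After choosing a unit vector $v\in y$, we can therefore regard it as a curve
$(u,s)$ in $W_0$. Here $u:\Sigma\to X$ is $J_X$-holomorphic, and $s=w(v)$ is a
holomorphic section of $u^*L$ with $|s|=|w|$.

A {\it test section of weight} $m\ge1$ is a smooth section $\sigma$ of
$L^{-m}\to X$. We write
$$
I_\sigma(u,s)=\int_\Sigma\sigma(s^m)\,u^*\Omega\ \in\C .
$$

\begin{lemma}\label{le:test}
There are test sections $\sigma_1,\dots,\sigma_q$, of weights
$m_1,\dots,m_q\ge1$, such that
$$
\max_j|I_{\sigma_j}(u,s)|>2
$$
for every $J_0$-holomorphic stable map $(u,s)$ in $W_0$ of class $F$ with
$|t|\le2$ and $\max|s|=1$.
\end{lemma}

This is proved in \S\ref{sec:test}. It determines $q$, and from now on $W=W_q$
and $K=K_q$. Note that $\dim W=2n+2q+6$.

Let $V$ be the vector space of $q$-tuples $r=(r_1,\dots,r_q)$, where $r_j$ is a
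homogeneous polynomial of degree $m_j$ on $\C^{q+1}$. We write $r(y)=0$ if every
$r_j$ vanishes on the line $y$. The formula
$$
\alpha_j(v)=\sigma_j\bigl(w(v)^{m_j}\bigr)\,\Omega
$$
defines a smooth $V$-valued $2$-form $\alpha$ on $W$ that vanishes at the points
of the zero section. For any stable map $C$ in $W$, put
$$
I(C)=\int_C\alpha\ \in V .
$$
If $C$ is $J_0$-holomorphic of class $F$, and $v,u,s$ are as above, then
\begin{equation}\label{eq:I}
I(C)_j(v)=I_{\sigma_j}(u,s).
\end{equation}
Finally, define $g\in V$ by $g_j(v)=v_j^{m_j}-v_0^{m_j}$. Thus $|g_j(v)|\le2$
for unit vectors $v$.

\subsection{The counting problem}\label{ssec:count}

Let $b\in H_d(M;\Q)$ satisfy $\iota(b)=0$, and let $a\in H_{2n-d}(M;\Q)$. By the
Pontryagin--Thom construction and Serre's finiteness theorem [Se], framed
bordism tensored with $\Q$ is naturally isomorphic to rational homology. So,
after multiplying $a$ and $b$ by positive integers, we can represent them by
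transverse smooth maps
$$
a:A\to M,\qquad b:B\to M
$$
of closed oriented manifolds, in such a way that the map $b$ bounds in
$P=X|_E$. Attach to this null-bordism a collar that runs over the proper
transform of $\{z=0\}$ from $t=0$ to $t=1$. After smoothing, we obtain a compact
oriented manifold $Y$ with $\partial Y=B$, and a map
$$
c:Y\to X\quad\mbox{with}\quad |t\circ c|<2,\quad c|_B=(1,0,b).
$$

We consider stable maps $C$ of class $F$ with image in $K$ and with two marked
points. Let $w_0,w_1\in W$ be the images of the marked points, and let
$y\in\CP^q$ be the projection of $w_0$. We impose three conditions:
\begin{itemize}
\item[(a)] $w_0$ lies in the zero section, and
$\pi(w_0)\in\Delta\times\{\infty\}\times a(A)$;
\item[(b)] $\pi(w_1)\in c(Y)$;
\item[(c)] $(I(C)-g)(y)=0$.
\end{itemize}
To allow for perturbations, we write these as a single intersection condition in
$T=W\times X\times V$. Put
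$$
\Phi(C)=(w_0,\pi(w_1),I(C))\in T .
$$
The set $R=\{(y,r):r(y)=0\}$ is a complex submanifold of $\CP^q\times V$ of
complex codimension $q$. Let $\Gamma=A\times\Delta\times Y\times R$, and define
$\gamma_0:\Gamma\to T$ by
$$
\gamma_0(\xi,t,\eta,y,r)=\bigl(0_{(t,\infty,a(\xi)),\,y}\,,\ c(\eta),\ g+r\bigr),
$$
where the first entry is the point of the zero section over the indicated point
of $X\times\CP^q$. Conditions (a)--(c) say that $\Phi(C)$ lies in the image of
$\gamma_0$. The map $\gamma_0$ is proper, and $\Gamma$ is an oriented manifold
with boundary. Since $\dim\Gamma=2n+3+\dim V$, we have
\begin{equation}\label{eq:codim}
\dim T-\dim\Gamma=\dim W+1 .
\end{equation}

We shall use pairs $(J,\gamma)$ {\it close} to $(J_0,\gamma_0)$. This means that
$J$ is an almost complex structure that is $C^\infty$-close to $J_0$ near $K$,
and that $\gamma:\Gamma\to T$ is close to $\gamma_0$, both in $C^\infty$ on
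compact sets and uniformly for a complete Riemannian metric on $T$.

A {\it solution} for $(J,\gamma)$ is a pair $(C,e)$, where $C$ is a
$J$-holomorphic stable map of class $F$ in $K$ with two marked points,
$e\in\Gamma$, and
$$
\Phi(C)=\gamma(e).
$$
It is a {\it boundary solution} if $e\in\partial\Gamma$. Let $\Nn(J,\gamma)$ be
the space of all solutions.

\begin{prop}\label{prop:bdry}
If $(J,\gamma)$ is sufficiently close to $(J_0,\gamma_0)$, the boundary
solutions form a finite, transversally cut out set of regular spheres. Their
signed count is $\pm\,m_1\cdots m_q\,(a\cdot b)$.
\end{prop}

\begin{prop}\label{prop:mfld}
There are pairs $(J,\gamma)$ arbitrarily close to $(J_0,\gamma_0)$ for which
$\Nn(J,\gamma)$ is a compact oriented $1$-manifold, whose oriented boundary is
the set of boundary solutions.
\end{prop}

\noindent{\bf Proof of Theorem~\ref{main}.}\
The boundary of a compact oriented $1$-manifold has signed count zero. Hence the
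two propositions give $a\cdot b=0$. Since $a$ was arbitrary, $b=0$ by Poincar\'e
duality. \hfill$\Box$

\subsection{Stable maps}\label{ssec:stable}

A stable map is {\it simple} if none of its nonconstant components is multiply
covered and no two of them have the same image. Its {\it type} consists of its
tree of components, their homology classes, and the distribution of the marked
points. There are countably many types.

The following facts hold for tame almost complex structures on any symplectic
manifold $W$, and for curves with image in a compact set $K$. No positivity
hypothesis is involved. (In [MS1] the target is closed, but for these statements
this serves only to keep the curves in a compact set.)

\begin{itemize}
\item[(F1)] {\it Compactness} [MS1, Theorems 5.5.5 and 5.6.6]. If $J_\nu\to J$
in $C^\infty$, then any sequence of $J_\nu$-holomorphic stable maps of bounded
area, with a fixed number of marked points, has a subsequence that Gromov
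converges to a $J$-holomorphic stable map. The homology class of the terms is
eventually that of the limit. Their images converge, as do their values at the
marked points. The integrals of any smooth $2$-form also converge, because the
convergence is $C^\infty$ outside regions of arbitrarily small energy. If the
limit has only one component, the convergence is $C^\infty$ after
reparametrization. For fixed $J$ and a fixed class, the space of stable maps is
compact in the Gromov topology.

\item[(F2)] {\it Reduction} [MS1, Proposition 6.1.2]. For each stable map $C$
there is a simple stable map $C'$ with the same image and the same values at the
marked points. If $C$ is simple we take $C'=C$. Each nonconstant component of
$C$ is a branched cover of one of the nonconstant components $C_i$ of $C'$.
Hence there are integers $k_i\ge1$ such that $[C]=\sum k_i[C_i]$ and
$\int_C\beta=\sum k_i\int_{C_i}\beta$ for every $2$-form $\beta$.

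\item[(F3)] {\it Transversality} [MS1, Theorem 6.2.6]. For a $C^\infty$-dense
set of $J$, the simple stable maps of each type, with two marked points and with
image in the interior of $K$, form a transversally cut out oriented manifold.
Its dimension is
$$
\dim W+2\sum_i c_1(C_i)-2-2\ell,
$$
where $\ell$ is the number of nodes. The evaluation maps, and the integrals of
smooth $2$-forms over the components, are smooth on this manifold.

\item[(F4)] {\it Regular spheres} [MS1, \S\S3.1, 3.3]. A sphere is {\it regular}
if its linearized Cauchy--Riemann operator is onto. The spheres $\CP^1\times pt$
are regular for a product almost complex structure. Near a regular simple
sphere, the moduli space is an oriented manifold that varies smoothly with $J$,
by the implicit function theorem.
\end{itemize}

\subsection{Proofs of Propositions~\ref{prop:bdry} and~\ref{prop:mfld}}
\label{ssec:proofs}

We begin with the consequences of compactness.

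\begin{lemma}\label{le:cpt}
{\rm (i)} If $(J_\nu,\gamma_\nu)\to(J,\gamma)$, where all these pairs are close
to $(J_0,\gamma_0)$, then any sequence $(C_\nu,e_\nu)\in\Nn(J_\nu,\gamma_\nu)$
has a subsequence converging to a point of $\Nn(J,\gamma)$.

\smallskip\noindent
{\rm (ii)} If $(J,\gamma)$ is sufficiently close to $(J_0,\gamma_0)$, then the
curve of every solution lies in the interior of $K$.

\smallskip\noindent
{\rm (iii)} If $J$ is sufficiently close to $J_0$, then every $J$-holomorphic
sphere in $K$ of area at most $\omega_W(F)$ has $c_1\ge0$.
\end{lemma}

\begin{proof}
(i) By (F1) we may assume that $C_\nu\to C$, and then
$\gamma_\nu(e_\nu)=\Phi(C_\nu)\to\Phi(C)$. Since $\gamma_0$ is proper and the
$\gamma_\nu$ are uniformly close to it, the points $e_\nu$ stay in a compact
set. So a subsequence of them converges too.

(ii) By (i) and the convergence of images, it suffices to treat
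$(J_0,\gamma_0)$. In this case $t$ is constant on $C$, so $|t|<2$ by (b). By (c)
and \eqref{eq:I},
$$
|I_{\sigma_j}(u,s)|=|g_j(v)|\le2\quad\mbox{for all }j .
$$
Lemma~\ref{le:test} now shows that $\max|s|\ne1$. Thus $|w|<1$ on $C$.

(iii) Otherwise (F1) would produce a $J_0$-holomorphic stable map with $c_1<0$,
contradicting \eqref{eq:chern}.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:bdry}.}\
We first take $(J,\gamma)=(J_0,\gamma_0)$. Over $U$ we have
$$
W=U\times\CP^1\times N,
$$
where $N$ is a line bundle over $M\times\CP^q$. Here $J_0$ is a product and
$\tau$ is the pullback of $\omega$. Let $C$ be a $J_0$-holomorphic stable map of
class $F$ with $t\in U$. Since $\tau(F)=0$, its projection to $M$ has zero area
and so is constant. Since $y$ is constant as well, its projection to $N$ is a
holomorphic map into a single fiber, and is therefore constant. Thus $C$ maps
onto a sphere $\{t\}\times\CP^1\times\{w\}$, with degree $1$ because $c_1(F)=2$.

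For a boundary solution, (b) gives $t=1$, and the marked points lie over
$z=\infty$ and $z=0$. As their images are distinct, stability leaves no room for
a constant component. So $C$ belongs to the connected manifold
$$
\Mm_0=\{(t,w,z_0,z_1)\in U\times N\times\CP^1\times\CP^1:\ z_0\ne z_1\},
$$
which consists of regular spheres by (F4).

On $\Mm_0$, conditions (a) and (b) with $\eta\in B$ read
$$
t=1,\qquad z_0=\infty,\qquad z_1=0,\qquad w=0_{x,y},\qquad x=a(\xi)=b(\eta).
$$
These equations are transverse because the maps $a$ and $b$ are. They cut out
one copy of $\CP^q$ for each intersection point of $a$ and $b$. Up to one
overall sign, this copy has its complex orientation multiplied by the sign of
the intersection point.

The curves in these copies lie in the zero section, so they have $I(C)=0$. The
remaining condition (c) thus becomes $g(y)=0$. Its solutions are the points
$$
[1:\zeta_1:\dots:\zeta_q],\qquad \zeta_j^{m_j}=1 .
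$$
There are $m_1\cdots m_q$ of them. Each is transverse, and each counts
positively because $g$ is holomorphic. This proves the proposition for
$(J_0,\gamma_0)$.

All these curves lie in the interior of $K$. By (F4) and the implicit function
theorem, each boundary solution has a neighborhood that contains exactly one
boundary solution for every nearby pair $(J,\gamma)$, and this solution is
regular, transverse and of the same sign. By Lemma~\ref{le:cpt}(i) and (F1),
there are no others when the pair is close enough. \hfill$\Box$

\medskip\noindent{\bf Proof of Proposition~\ref{prop:mfld}.}\
Choose $J$ close to $J_0$ as in (F3). For each type of simple stable map $C'$,
and each choice of positive integers $k_i$ for its nonconstant components $C_i$,
the formula
$$
\Phi'(C')=\Bigl(w_0,\ \pi(w_1),\ \sum_i k_i\int_{C_i}\alpha\Bigr)
$$
defines a smooth map from the corresponding manifold to $T$. There are countably
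many such maps. By Thom's transversality theorem we can choose $\gamma$ close to
$\gamma_0$ so that both $\gamma$ and $\gamma|_{\partial\Gamma}$ are transverse
to all of them.

Let $(C,e)$ be a solution, and let $C'$ and $k_i$ be given by (F2). By
Lemma~\ref{le:cpt}(ii), $C'$ lies in the interior of $K$, and
$$
\Phi'(C')=\Phi(C)=\gamma(e).
$$
By transversality and \eqref{eq:codim}, the manifold containing $C'$ has
dimension at least $\dim W+1$. In view of (F3), this says that
\begin{equation}\label{eq:ineq}
\sum_i c_1(C_i)\ \ge\ 2+\ell .
\end{equation}
On the other hand, each $C_i$ has area at most $\omega_W(F)$, so that
$c_1(C_i)\ge0$ by Lemma~\ref{le:cpt}(iii). Hence
$$
\sum_i c_1(C_i)\ \le\ \sum_i k_i\,c_1(C_i)\ =\ c_1(F)\ =\ 2 .
$$
Comparing with \eqref{eq:ineq}, we find that $\ell=0$, and that the single
component of $C'$ has $c_1=2$ and multiplicity $1$. So $C$ has only one
nonconstant component, which is not multiply covered. Therefore $C$ is simple,
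and $C=C'$.

Thus $\Nn(J,\gamma)$ is the transverse fiber product over $T$ of $\Gamma$ with
the oriented manifold of simple two-pointed spheres of class $F$ in the interior
of $K$. That manifold has dimension $\dim W+2$. By \eqref{eq:codim},
$\Nn(J,\gamma)$ is an oriented $1$-manifold, whose boundary is the set of
boundary solutions. It is compact by Lemma~\ref{le:cpt}(i): every limit is again
a solution, so it has one component and the convergence is $C^\infty$.
\hfill$\Box$

\section{Test sections}\label{sec:test}

It remains to prove Lemma~\ref{le:test}. This section takes place in $W_0=L$,
and uses nothing from \S\ref{ssec:count} or \S\ref{ssec:proofs}.

\begin{lemma}\label{le:one}
Let $(u,s)$ be a $J_0$-holomorphic stable map in $W_0$ of class $F$ with
$|t|\le2$. If $s$ is not identically zero, then $I_\sigma(u,s)\ne0$ for some
test section $\sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the disjoint union of the components of the domain on which $u$
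is nonconstant and $s$ is not identically zero. The other components contribute
nothing to $I_\sigma$. Moreover $\Sigma'$ is nonempty, because the domain is
connected, $u$ is nonconstant, and $s$ is constant on each component on which
$u$ is. We now restrict $u$ and $s$ to $\Sigma'$.

The holomorphic section $s$ has finitely many zeros, and the fibers of $u$ are
finite [MS1, Lemma 2.4.1]. Choose a point $x\in u(\Sigma')$ that is not the
image of a zero of $s$, and trivialize $L$ near $x$. On $u^{-1}(x)$ the section
$s$ takes finitely many values, all nonzero. So there is a polynomial
$$
Q(\zeta)=\sum_{m\ge1}\lambda_m\zeta^m
$$
without constant term that equals $1$ at each of these values. Since $\Sigma'$
is compact, ${\rm Re}\,Q(s)>0$ on $u^{-1}(O)$ for some neighborhood $O$ of $x$.

Let $\rho\ge0$ be a smooth function supported in $O$ with $\rho(x)>0$. The form
$u^*\Omega$ is nonnegative, and is positive on a dense subset of $\Sigma'$.
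Hence
$$
0<{\rm Re}\int_{\Sigma'}\rho(u)\,Q(s)\,u^*\Omega
={\rm Re}\sum_{m\ge1}\lambda_m\int_{\Sigma'}\rho(u)\,s^m\,u^*\Omega .
$$
One of the integrals on the right is therefore nonzero. It equals
$I_\sigma(u,s)$, where $\sigma$ is the section of $L^{-m}$ given by $\rho$ in
our trivialization.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{le:test}.}\
By (F1), the $J_0$-holomorphic stable maps of class $F$ in $K_0$ with
$\max|s|=1$ form a compact space, on which every $I_\sigma$ is continuous. Since
$\sigma$ can be rescaled, Lemma~\ref{le:one} shows that the open sets
$\{|I_\sigma|>2\}$ cover this space. Take a finite subcover. \hfill$\Box$

\medskip
This completes the proof of Theorem~\ref{main}.

\begin{remark}
Weights greater than $1$ are needed in Lemma~\ref{le:one}. If $s$ is supported
on a component that doubly covers its image, and changes sign under the deck
transformation, then every integral of odd weight vanishes. The factor
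$m_1\cdots m_q$ is thus the trace left by multiple covers. It plays the part of
the denominators in a virtual cycle.
\end{remark}

\section*{References}

\begin{list}{}{\setlength{\labelwidth}{3.6em}\setlength{\leftmargin}{4.1em}
\setlength{\itemsep}{1pt}}

\item[{[AMS]}] M. Abouzaid, M. McLean and I. Smith, Complex cobordism,
Hamiltonian loops and global Kuranishi charts, arXiv:2110.14320.

\item[{[B]}] A. Blanchard, Sur les vari\'et\'es analytiques complexes,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 73} (1956), 157--202.

\item[{[BPX]}] S. Bai, D. Pomerleano and G. Xu, Cohomological splitting over
rationally connected bases, arXiv:2406.00931.

\item[{[BX]}] S. Bai and G. Xu, A new transversality condition on orbifolds and
integer-valued Gromov--Witten type invariants, arXiv:2201.02688.

\item[{[CG]}] T. Coates and A. Givental, Quantum Riemann--Roch, Lefschetz and
Serre, {\it Ann. of Math.} {\bf 165} (2007), 15--53.

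\item[{[CKYZ]}] T.-M. Chiang, A. Klemm, S.-T. Yau and E. Zaslow, Local mirror
symmetry: calculations and interpretations, {\it Adv. Theor. Math. Phys.}
{\bf 3} (1999), 495--565.

\item[{[CM]}] K. Cieliebak and K. Mohnke, Symplectic hypersurfaces and
transversality in Gromov--Witten theory, {\it J. Symplectic Geom.} {\bf 5}
(2007), 281--356.

\item[{[D]}] P. Deligne, Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales, {\it Publ. Math. IH\'ES} {\bf 35}
(1968), 107--126.

\item[{[K]}] F. Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic
Geometry}, Princeton University Press (1984).

\item[{[LMP]}] F. Lalonde, D. McDuff and L. Polterovich, Topological rigidity of
Hamiltonian loops and quantum homology, {\it Invent. Math.} {\bf 135} (1999),
369--385.

\item[{[Mc]}] D. McDuff, Quantum homology of fibrations over $S^2$,
{\it Internat. J. Math.} {\bf 11} (2000), 665--721.

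\item[{[MS1]}] D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and
Symplectic Topology}, 2nd edition, AMS Colloquium Publications 52 (2012).

\item[{[MS2]}] D. McDuff and D. Salamon, {\it Introduction to Symplectic
Topology}, 2nd edition, Oxford University Press (1998).

\item[{[RT]}] Y. Ruan and G. Tian, A mathematical theory of quantum cohomology,
{\it J. Differential Geom.} {\bf 42} (1995), 259--367.

\item[{[Sd]}] P. Seidel, $\pi_1$ of symplectic automorphism groups and
invertibles in quantum homology rings, {\it Geom. Funct. Anal.} {\bf 7} (1997),
1046--1095.

\item[{[Se]}] J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens,
{\it Ann. of Math.} {\bf 58} (1953), 258--294.

\end{list}

\end{document}
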